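\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathbb R}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}

\title[Geometric control of clamped plates]{Geometric control and stability for an inverse source problem of the damped clamped plate equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Bardos--Lebeau--Rauch theorem for clamped plates with smooth, arbitrarily anisotropic stiffness, and apply it to the multi-frequency inverse source problem with partial data and bounded measurable damping. Under the geometric control condition, the stability constant at high frequencies grows only linearly with the damping. For isotropic plates this property is essentially equivalent to geometric control. When unique continuation holds, as it does for every isotropic plate, we obtain increasing stability with a single logarithmic tail, exact interior observability in any time, and exponential decay under localized damping. The analysis rests on a residue formula for the energy flux at the edge, which is valid for characteristic roots of any multiplicity.
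\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded connected open set with smooth boundary and unit normal $\nu$. The time-harmonic deflection of a damped plate clamped along $\partial\Omega$ satisfies
\begin{equation}\label{eqn}
\A u-k^2u-\ii k\sigma(x)u=f(x)\quad\text{in }\Omega,\qquad u=\partial_\nu u=0\quad\text{on }\partial\Omega,
\end{equation}
where $k>0$ is the frequency, the source $f\in L^2(\Omega)$ is real, and
\[
\A u=\rho^{-1}\sum_{i,j,l,m}\partial_i\partial_j(C_{ijlm}\partial_l\partial_mu).
\]
The density $\rho>0$ and the stiffness tensor $C_{ijlm}=C_{jilm}=C_{lmij}$ are real and smooth on $\overline\Omega$, and the tensor is positive definite on symmetric matrices. The damping is measurable, with $0<\sigma_0\le\sigma\le S$ and $S\ge1$. We write $p(x,\xi)$ for the principal symbol of $\A$ and call the plate isotropic if $p=c(x)|\xi|^4$, as is the case for $\A=\Delta^2$. Let $\omega\subset\overline\Omega$ and $\Gamma\subset\partial\Omega$ be relatively open sets, one of which may be empty. We wish to recover $f$ from
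\[
u(\cdot,k)|_\omega,\qquad \partial_\nu^2u(\cdot,k)|_\Gamma,\qquad \partial_\nu^3u(\cdot,k)|_\Gamma,\qquad 0<k<K.
\]

The stabilizing effect of many frequencies was analyzed by Bao, Lin and Triki \cite{BLT} and by Cheng, Isakov and Lu \cite{CIL}. Later work treats constant attenuation \cite{IL}, inhomogeneous acoustic media \cite{LZZ}, the biharmonic operator with a potential \cite{LYZ1} and diffusive media \cite{QXZZ}. Our starting point is the paper of Li, Yao and Zhao \cite{LYZ} on $\Delta^2$ in $\R^3$, with constant damping and Cauchy data on a whole sphere. Their estimate has the factor $e^{C\sigma^2}$ and a double logarithmic tail, and its scope is set by an observability bound obtained from a Carleman estimate. A time domain inverse problem for the damped clamped plate is studied in \cite{BG}.

These results leave open which sets of sensors give increasing stability for a general plate. For the wave equation, observability is governed by the geometric control condition of Bardos, Lebeau and Rauch \cite{BLR,BuG}: every ray must meet the sensors. Lebeau \cite{Le} proved that this condition suffices for the hinged plate, whose operator is the square of the Dirichlet Laplacian. A clamped plate has no such factorization. The exact observability results known to us for it use multipliers or convex weights \cite{Lions,Yao}, and hypotheses of that kind are stronger than geometric control \cite{Mi}. Without geometric hypotheses, logarithmic decay is known \cite{LRR}. Anisotropy adds another difficulty. Rays can split at the edge \cite{SV}, and real characteristic roots can be triple or quadruple, so that the theory of Melrose and Sj\"ostrand \cite{MS} does not apply.

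We prove the geometric control theorem for clamped plates with no restriction on the anisotropy or on the order of contact of rays with the edge (Theorem \ref{obs}). To our knowledge it is new even for $\Delta^2$ in a planar domain. It has two consequences for \eqref{eqn}. At frequencies above a fixed multiple of $S^2$, the damping costs only a factor $S$, and a weak form of geometric control is necessary for this (Theorem \ref{uniform}). If unique continuation holds, the whole source is recovered with a Lipschitz data term and a single logarithmic tail (Theorem \ref{main}).

We use semiclassical measures at a boundary, following \cite{GL,BuG,BL}, and the frequency domain form of observability from \cite{BZ,RTTT}. The distinction between a sufficient and a necessary condition when rays are not unique is taken from \cite{BDL}. The new ingredient is the residue formula \eqref{residue}, which describes the flux at the edge without separating the characteristic roots. Once it is known, the superposition principle \cite{AGS} produces the rays.

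Section \ref{direct} treats the direct problem, defines the rays and states the observability theorem. The stability estimates are proved in section \ref{inverse}. Appendix \ref{appA} contains the proof of the observability theorem, and appendix \ref{appB} gives its consequences in the time domain.

\section{The direct source problem}\label{direct}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\Omega,\rho\dd x)$. On $D(\A)=H^4(\Omega)\cap H_0^2(\Omega)$ the operator $\A$ is positive and self-adjoint, with compact resolvent. Fix $0<s\le2$ and put $\|f\|_{\pm s}=\|\A^{\pm s/4}f\|$. By interpolation, $\|f\|_s$ is equivalent to the $H^s(\R^n)$ norm of the zero extension of $f$. With $\langle k\rangle=(1+k^2)^{1/2}$, the data are measured by
\[
[w]_k^2=\langle k\rangle^2\|w\|^2_{L^2(\omega)}+\|\partial_\nu^2w\|^2_{L^2(\Gamma)}+\langle k\rangle^{-1}\|\partial_\nu^3w\|^2_{L^2(\Gamma)}.
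\]
The constant in $a\lesssim b$ never depends on the damping.

To allow a later shift of the frequency, we include a measurable potential $0\le q\le S$ and consider
\begin{equation}\label{pencil}
(\A+q+z^2+z\sigma)V(z)=f,\qquad u(k)=V(-\ii k).
\end{equation}
Problem \eqref{eqn} is the case $q=0$.

\begin{theorem}\label{wp}
The solution $V(z)$ is meromorphic in $\mathbb C$ with values in $D(\A)$. It has no poles in $\{\Re z\ge0\}\cup\{\Re z\le-S-1\}$, and there $\|zV(z)\|\le\max\{1,\sigma_0^{-1}\}\|f\|$.
\end{theorem}

\begin{proof}
The operator in \eqref{pencil} is Fredholm of index zero and is invertible at $z=0$, so its inverse is meromorphic. The remaining assertions follow from
\begin{equation}\label{energy}
\Re\langle f,zV\rangle=\Re z\,\big(\langle(\A+q)V,V\rangle+\|zV\|^2\big)+|z|^2\langle\sigma V,V\rangle.
\end{equation}
\end{proof}

The next lemma locates the frequencies at which the energy of the source is absorbed.

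\begin{lemma}\label{absorb}
Let $\phi(k)=k^2\langle\sigma u(k),u(k)\rangle$. Then $\int_0^\infty\phi\dd k=\frac\pi2\|f\|^2$, and for $t\ge1$,
\[
\frac1\pi\int_0^t\phi\dd k\le t^s\|f\|_{-s}^2,\qquad
\frac1\pi\int_t^\infty\phi\dd k\le t^{-s}\|f\|_s^2+\frac{2S}t\|f\|^2.
\]
\end{lemma}

\begin{proof}
The function $\Phi(z)=z\langle V(z),f\rangle$ is bounded and holomorphic in $\Re z\ge0$. By \eqref{energy} we have $\Re\Phi(-\ii k)=\phi(k)$, which is even because $f$ is real. Poisson's formula gives
\[
t\Phi(t)=\frac2\pi\int_0^\infty\frac{t^2}{t^2+k^2}\phi(k)\dd k.
\]
Inversion reverses the order of positive operators, so
\[
\langle t^2(\A+t^2+2St)^{-1}f,f\rangle\le t\Phi(t)\le\langle t^2(\A+t^2)^{-1}f,f\rangle.
\]
Letting $t\to\infty$ proves the identity. The two quantities to be estimated are therefore at most $t\Phi(t)$ and $\|f\|^2-t\Phi(t)$. We conclude by the spectral theorem and the inequality $r/(1+r)\le r^{s/2}$.
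\end{proof}

We now define the rays. Extend the coefficients smoothly across $\partial\Omega$ and set
\[
H_p=\partial_\xi p\cdot\partial_x-\partial_xp\cdot\partial_\xi,\qquad
\Sigma=\{(x,\xi)\in\overline\Omega\times\R^n:p(x,\xi)=1\}.
\]
Let $d$ be smooth, positive in $\Omega$ and equal to the signed distance to $\partial\Omega$ near $\partial\Omega$, with $|\nabla d|\le1$. Define
\begin{gather*}
\Pi(x,\xi)=\big(x,\ \xi-e^{-d}(\xi\cdot\nabla d)\nabla d\big),\\
\Sigma_0=\Sigma\cap\big(\{d>0\}\cup\{d=H_pd=0,\ H_p^2d\le0\}\big).
\end{gather*}
The map $\Pi$ is a diffeomorphism over $\Omega$, and over $\partial\Omega$ it discards the normal component of $\xi$. A \emph{ray} is a Lipschitz curve $Z(t)$ in $\Pi(\Sigma)$ such that
\begin{equation}\label{ray}
Z'(t)\in\operatorname{conv}\{H_p\Pi(\varrho):\varrho\in\Sigma_0,\ \Pi(\varrho)=Z(t)\}\quad\text{for a.e. }t.
\end{equation}
Thus a ray follows $H_p$ in the interior and keeps its tangential momentum at a reflection. It can run along the edge only where it is not being pulled inward.

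\begin{lemma}\label{iso}
If $p=c(x)|\xi|^4$, then every ray is a generalized geodesic of the metric $c^{-1/2}|{\rm d}x|^2$ in the sense of Melrose and Sj\"ostrand.
\end{lemma}

\begin{proof}
Take boundary normal coordinates $(y,x_n)$ for this metric, with dual variables $(\eta,\zeta)$, so that $p=(\zeta^2+R(x,\eta))^2$. The fields $\partial_{y_j}$ are tangent to $\partial\Omega$, so $\eta$ is a smooth function of $\Pi(x,\xi)$. After rescaling time, \eqref{ray} gives almost everywhere
\[
(\dot y,\dot\eta)=\tfrac12(R_\eta,-R_y),\qquad |\dot x_n|=|\zeta|=(1-R)^{1/2},\qquad \dot R=R_{x_n}\dot x_n.
\]

Let $x_n(0)=0$. Suppose that at $t=0$ either $R<1$, or $R=1$ and $R_{x_n}<0$. Nearby boundary points then have no preimage in $\Sigma_0$, so $x_n>0$ for almost every small $t$. On each interval where $x_n>0$, this function is strictly monotone or strictly convex, and cannot vanish at both ends. Hence $t=0$ is an isolated reflection or grazing time.

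In the remaining case, $R=1$ and $R_{x_n}\ge0$ at $t=0$. Integration by parts in $\int_0^tR_{x_n}\dot x_n$ gives
\[
\zeta(t)^2\lesssim|t|\sup x_n\le t^2\sup|\zeta|,
\]
with suprema over $[-|t|,|t|]$. Thus $\zeta(t)=O(t^2)$, and the derivative of the ray at $t=0$ is the gliding vector field. These are the requirements of \cite[Definition 24.3.7]{Ho}.
\end{proof}

As in \cite{BLR}, a point of $\Sigma$ over $\partial\Omega$ is \emph{nondiffractive} if the trajectory of $H_p$ through it lies outside $\overline\Omega$ at times arbitrarily close to zero. A point of $\Pi(\Sigma)$ is \emph{observed} if it lies over $\omega$, or if it lies over $\Gamma$ and all its preimages in $\Sigma$ are nondiffractive. We use two conditions.
\begin{itemize}
\item[(GC)] There is $T>0$ such that every ray on $[0,T]$ contains an observed point.
\item[(GC$'$)] There is $T>0$ such that, for each $\varrho\in\Sigma$ over $\Omega$, the union of the rays on $[0,T]$ starting at $\Pi(\varrho)$ comes arbitrarily close to $\omega\cup\Gamma$.
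\end{itemize}
For an isotropic plate, Lemma \ref{iso} shows that the classical geometric control condition implies (GC). If geodesics have no contact of infinite order with $\partial\Omega$, then generalized geodesics are unique \cite{MS,Ho}. In that case (GC$'$) says that each of them, starting in the interior, reaches $\overline\omega\cup\overline\Gamma$ within a fixed time.

The following two results are proved in appendix \ref{appA}.

\begin{lemma}\label{adm}
For $k\ge1$ and $w\in D(\A)$,
\begin{equation}\label{adm1}
[w]_k^2\lesssim k^2\|w\|^2+k^{-1}\|(\A-k^2)w\|^2.
\end{equation}
For $L\ge1$, the function $r(k)=(\A-k^2-\ii L^{3/2})^{-1}f$ satisfies
\begin{equation}\label{adm2}
\int_L^{2L}\big([r]_k^2+k^2\|r\|^2\big)\dd k\lesssim L^{-1/2}\|f\|^2.
\end{equation}
\end{lemma}

Let $\mathcal H(k,\delta)$ be the spectral subspace on which $|\A-k^2|\le\delta k^{3/2}$.

\begin{theorem}\label{obs}
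Condition {\rm(GC)} implies that there are $\delta>0$ and $k_0\ge1$ such that
\begin{equation}\label{packet}
k\|w\|\lesssim[w]_k\qquad\forall\,k\ge k_0,\ w\in\mathcal H(k,\delta).
\end{equation}
Conversely, \eqref{packet} implies {\rm(GC$'$)}.
\end{theorem}

Split $w\in D(\A)$ into its components in $\mathcal H(k,\delta)$ and in the orthogonal complement, and apply \eqref{adm1} to the second one. This shows that \eqref{packet} implies
\begin{equation}\label{resolvent}
k^2\|w\|^2\lesssim[w]_k^2+k^{-1}\|(\A-k^2)w\|^2\qquad\forall\,k\ge k_0,\ w\in D(\A).
\end{equation}

\section{The inverse source problem}\label{inverse}

We first compare the data with the motion of the whole plate.

\begin{lemma}\label{compare}
There is $C_1\ge1$, independent of $\sigma$ and $q$, such that for $C_1S^2\le L\le K\le\infty$,
\begin{equation}\label{up}
\int_L^K[u]_k^2\dd k\lesssim\int_L^Kk^2\|u\|^2\dd k+L^{-1/2}\|f\|^2.
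\end{equation}
If \eqref{packet} holds, then also
\begin{equation}\label{down}
\int_L^Kk^2\|u\|^2\dd k\lesssim\int_L^K[u]_k^2\dd k+L^{-1/2}\|f\|^2.
\end{equation}
\end{lemma}

\begin{proof}
Let $k\in[L,2L]$, take $r$ from Lemma \ref{adm}, and put $w=u-r$. Then $(\A-k^2)w=(\ii k\sigma-q)u-\ii L^{3/2}r$, so
\[
k^{-1}\|(\A-k^2)w\|^2\lesssim S^2k\|u\|^2+k^2\|r\|^2.
\]
Apply \eqref{adm1} and \eqref{resolvent} to $w$. For large $C_1$, the term $S^2k\|u\|^2$ is a small multiple of $k^2\|u\|^2$. Hence each of $[u]_k^2$ and $k^2\|u\|^2$ is bounded by a constant times the sum of the other and $[r]_k^2+k^2\|r\|^2$. Integrate using \eqref{adm2}, repeat with $2^jL$ in place of $L$, and sum over $j\ge0$.
\end{proof}

At low frequencies we need unique continuation:
\begin{itemize}
\item[(UC)] If $w\in D(\A)$, $\A w=bw$ with $b\in L^\infty(\Omega)$, and $[w]_0=0$, then $w=0$.
\end{itemize}
This holds whenever $p$ is a product of two smooth positive definite quadratic forms. Indeed, one extends $w$ by zero across $\Gamma$ and uses the Carleman estimate of Morassi, Rosset and Vessella \cite{MRV} for third order perturbations of a product of two real elliptic operators of second order. Thus (UC) holds for all isotropic plates, and for the planar anisotropic plates satisfying the dichotomy condition of \cite{MRV}, which include all homogeneous ones.

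\begin{theorem}\label{unique}
Assume {\rm(GC)} and {\rm(UC)}. If $[u(k)]_k=0$ for all $k$ in an open interval, then $f=0$.
\end{theorem}

\begin{proof}
By analyticity, $[V(z)]_0=0$ away from the poles. The leading Laurent coefficient at a pole would contradict (UC), so $V$ is entire. In the strip $-S-1\le\Re z\le0$, with $k=|\Im z|$ large, \eqref{resolvent} gives
\[
k^2\|V\|^2\le Ck^{-1}\big(\|f\|^2+k^2\|V\|^2\big).
\]
Together with Theorem \ref{wp}, this shows that $\|V(z)\|\to0$ as $|z|\to\infty$. Hence $V=0$ and $f=0$.
\end{proof}

The first stability estimate is uniform in the damping and does not use (UC).

\begin{theorem}\label{uniform}
Assume {\rm(GC)}. There is $C_0$, depending only on the plate, $\omega$ and $\Gamma$, such that for all $S\ge1$, all $\sigma$ and $q$ as above, and all $K\ge L\ge C_0S^2$,
\begin{equation}\label{U}
\|f\|^2\le C_0\Big(S\int_L^K[u]_k^2\dd k+L^s\|f\|_{-s}^2+K^{-s}\|f\|_s^2\Big).
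\end{equation}
For $K=\infty$ the last term is omitted. Conversely, if \eqref{U} holds with some $C_0$ for $q=0$ and all constant dampings $\sigma=S\ge1$, then \eqref{packet} and {\rm(GC$'$)} hold.
\end{theorem}

\begin{proof}
Split $\int_0^\infty\phi\dd k$ at $L$ and $K$. Since $\phi\le Sk^2\|u\|^2$, Lemma \ref{absorb} and \eqref{down} give
\[
\|f\|^2\lesssim S\int_L^K[u]_k^2\dd k+L^s\|f\|_{-s}^2+K^{-s}\|f\|_s^2+\Big(\frac S{\sqrt L}+\frac SK\Big)\|f\|^2.
\]
The last term is absorbed when $C_0$ is large.

For the converse, let $\kappa$ be large, $\delta\le1$, and let $f\in\mathcal H(\kappa,\delta)$ be real. Choose $L=\kappa/\Lambda$, $K=\Lambda\kappa$ and $S=(L/C_0)^{1/2}$. The last two terms in the bracket in \eqref{U} are each at most $2\Lambda^{-s}\|f\|^2$, and we fix $\Lambda$ so that they are absorbed. We have
\[
u(k)=\frac{f-g(k)}{\kappa^2-k^2-\ii kS},\qquad g(k)=(\A-k^2-\ii kS)^{-1}(\A-\kappa^2)f.
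\]
For $L\le k\le K$, the function $g(k)$ belongs to $\mathcal H(\kappa,\delta)$ and $\|g(k)\|\lesssim\delta\|f\|$. Therefore $[g(k)]_k\lesssim\delta\kappa\|f\|$ by \eqref{adm1}. Moreover,
\[
S\int_L^K\frac{{\rm d}k}{|\kappa^2-k^2-\ii kS|^2}\le\frac\pi{L^2}.
\]
It follows that $\|f\|^2\lesssim\kappa^{-2}[f]_\kappa^2+\delta^2\|f\|^2$. Taking $\delta$ small gives \eqref{packet}, since real and imaginary parts can be treated separately. Theorem \ref{obs} then gives (GC$'$).
\end{proof}

The main stability result concerns the class
\[
\mathcal C_Q=\{f:\Omega\to\R:\ \|f\|_s\le Q\}.
\]

\begin{theorem}\label{main}
Assume {\rm(GC)} and {\rm(UC)}. Let $u$ solve \eqref{eqn} with $f\in\mathcal C_Q$, let $K\ge1$, and suppose that $\int_0^K[u]_k^2\dd k\le\epsilon^2$ with $\epsilon>0$. Then
\begin{equation}\label{stability}
\|f\|^2\le C\Big(\epsilon^2+\frac{Q^2}{(K^2+KE)^{s/2}}\Big),\qquad E=\ln\Big(e+\frac Q\epsilon\Big),
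\end{equation}
where $C$ is independent of $f$, $Q$, $K$ and $\epsilon$.
\end{theorem}

\begin{proof}
In this proof constants may depend on $\sigma$, $q$ and $s$. We start with the general problem \eqref{pencil}. By Theorem \ref{wp}, Lemma \ref{absorb} and \eqref{up}, the map from $f\in L^2$ to the data on $(0,\infty)$ is bounded for the norm $(\int_0^\infty[u]_k^2\dd k)^{1/2}$. It is injective by Theorem \ref{unique}. Estimate \eqref{U} with $K=\infty$ bounds it from below up to the compact term $\|f\|_{-s}$. The usual compactness argument removes this term, so
\begin{equation}\label{twosided}
C^{-1}\|f\|^2\le\int_0^\infty[u]_k^2\dd k\le C\|f\|^2.
\end{equation}
For large $K$, Lemma \ref{absorb} and \eqref{up} also give
\[
\int_K^\infty[u]_k^2\dd k\le C\big(K^{-s}Q^2+K^{-1/2}\|f\|^2\big).
\]
Consequently
\begin{equation}\label{band}
\|f\|^2\le C\Big(\int_0^K[u]_k^2\dd k+K^{-s}Q^2\Big).
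\end{equation}
This holds for every $K\ge1$, because it is trivial for bounded $K$.

Now let $q=0$, and let $\Lambda$ be a large constant. If $E\le\Lambda K$, then \eqref{band} proves \eqref{stability}. Suppose that $E>\Lambda K$, so that $\epsilon\le Q$. If $\|f\|^2\le e^E\epsilon^2$, then
\[
\|f\|^2\le CQ^2e^{-E}\le CQ^2(KE)^{-s/2},
\]
which suffices. We may therefore assume that $e^E\epsilon^2<\|f\|^2$.

Consider
\[
G(z)=\big((1+z)V|_\omega,\ \partial_\nu^2V|_\Gamma,\ (1+z)^{-1/2}\partial_\nu^3V|_\Gamma\big),
\]
with values in $L^2(\omega)\times L^2(\Gamma)^2$. This function is holomorphic and of polynomial growth in $\Re z\ge0$, and $\|G(-\ii k)\|=[u(k)]_k$. By \eqref{twosided} it belongs to the Hardy space $H^2$ of the half-plane. Let $\Theta$ be the outer function whose boundary modulus is $e^{E/2}$ on $(-\ii K,\ii K)$ and $1$ elsewhere. Then $\|\Theta G\|_{H^2}\le C\|f\|$.

Put $L=(KE/\Lambda)^{1/2}\ge K$. For $0\le k\le L$, the harmonic measure of $(-\ii K,\ii K)$ at $1-\ii k$ is at least $K/(8L^2)$. Hence
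\[
\int_0^L\|G(1-\ii k)\|^2\dd k\le Ce^{-\Lambda/8}\|f\|^2.
\]
The function $V(z+1)$ solves \eqref{pencil} with potential $1+\sigma$ and damping $2+\sigma$. Applying \eqref{band} to it, with bandwidth $L$, gives
\[
\|f\|^2\le Ce^{-\Lambda/8}\|f\|^2+CL^{-s}Q^2,
\]
where $C$ does not depend on $\Lambda$. A large choice of $\Lambda$ completes the proof.
\end{proof}

Estimate \eqref{U} has a simple interpretation. A flexural wave of frequency $k$ travels at a speed of order $\sqrt k$ and survives for a time of order at least $1/S$. It therefore crosses the plate once $k$ exceeds a multiple of $S^2$. For sources composed of modes whose frequencies lie well inside $(L,K)$, \eqref{U} is a Lipschitz estimate. Its factor $S$ is optimal, since \eqref{up} and Lemma \ref{absorb} give $S\int_L^K[u]_k^2\dd k\lesssim\|f\|^2$ when $\sigma=S$. The constant in \eqref{stability} also accounts for the lower modes. It comes from compactness, and we do not estimate its dependence on $\sigma$.

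\begin{appendix}

\section{An exact observability bound}\label{appA}

For $0<h\le1$, let $H_h^m$ be the Sobolev space in which each derivative carries a factor $h$. Put
\begin{gather*}
\A_h=h^4\A,\qquad U_h(t)=e^{-\ii t\A_h/h},\\
|w|_h^2=\|w\|_{L^2(\omega)}^2+\|h^2\partial_\nu^2w\|_{L^2(\Gamma)}^2+\|h^3\partial_\nu^3w\|_{L^2(\Gamma)}^2.
\end{gather*}
When $k\ge1$ is comparable to $h^{-2}$, the seminorm $[w]_k$ is comparable to $k|w|_h$. Functions in this appendix may be complex. If $f$ is spectrally supported in $\{\A_h\le8\}$, elliptic regularity gives $\|f\|_{H_h^m}\le C_m\|f\|$ for every $m$.

\begin{lemma}\label{trace}
For such $f$ and every multi-index $\gamma$,
\[
\int_0^1\|(h\partial_x)^\gamma U_h(t)f\|_{L^2(\partial\Omega)}^2\dd t\le C_\gamma\|f\|^2.
\]
\end{lemma}

\begin{proof}
Let $\|f\|=1$. Take boundary coordinates $(y,x_n)$ with $x_n=d$, and write $\rho\dd x=J\dd y\dd x_n$ and $D=-\ii h\partial_{x_n}$. In the chart, inner products refer to Lebesgue measure in $(t,y,x_n)$ on $x_n>0$, or in $(t,y)$ on $x_n=0$. The operator
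\[
P=J^{1/2}(-\ii h\partial_t+\A_h)J^{-1/2}=\sum_{j=0}^4B_jD^j
\]
is formally self-adjoint. The $B_j$ are semiclassical differential operators in $(t,y)$, and $B_4=c_4(x)>0$. Write $w_j=D^jw|_{x_n=0}$.

Call a family $v$ \emph{tame} if it has fixed compact support, $v_0=v_1=0$, and $v=O(1)$ and $Pv=O(h)$ in every $H_h^m$. For a cutoff $\chi(t,x)$, the family $\chi J^{1/2}U_h(t)f$ is tame. The operators $h\partial_t$ and $h\partial_y$ preserve tameness. For tame $v$ and smooth $w$, integration by parts gives
\[
\langle Pw,v\rangle-\langle w,Pv\rangle=\ii h\big(\langle w_1,\alpha\rangle+\langle w_0,\beta\rangle\big),
\]
where
\[
\alpha=c_4v_2,\qquad \beta=c_4v_3+(B_3^*+3(Dc_4))v_2.
\]
With $w=Av$ this becomes
\begin{equation}\label{green}
\langle(Av)_1,\alpha\rangle+\langle(Av)_0,\beta\rangle
=-\frac\ii h\big(\langle[P,A]v,v\rangle+\langle APv,v\rangle-\langle Av,Pv\rangle\big).
\end{equation}
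The right side is $O(1)$ for every semiclassical differential operator $A$.

The choice $A=D$ gives $\langle v_2,c_4v_2\rangle=O(1)$. Applying this to tangential derivatives of $v$, we find that $v_2$ is bounded in every $H_h^m$.

Next take $A=D^3$. By the trace inequality, all traces of $Pv$ are $O(h^{1/2})$, so
\[
c_4v_4=-B_3v_3-B_2v_2+O(h^{1/2}).
\]
After the tangential derivatives are moved onto $v_2$, \eqref{green} gives $\langle v_3,c_4v_3\rangle=O(1+\|v_3\|)$. Thus $v_3$ is bounded in $L^2$, and again in every $H_h^m$. The traces $v_j$ with $j\ge4$ are bounded inductively by means of $(D^{j-4}Pv)_0=O(h^{1/2})$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{adm}]
Let
\[
R(\tau)=(\A_h-\tau-\ii h)^{-1}=\frac\ii h\int_0^\infty e^{\ii t\tau/h-t}U_h(t)\dd t.
\]
We claim that
\[
\sup_{1\le\tau\le4}|R(\tau)f|_h^2\lesssim h^{-2}\|f\|^2,\qquad
\int_1^4|R(\tau)f|_h^2\dd\tau\lesssim h^{-1}\|f\|^2.
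\]
If $f$ is spectrally supported in $\{\A_h\le8\}$, Lemma \ref{trace} gives
\[
\int_0^\infty e^{-t}|U_h(t)f|_h^2\dd t\lesssim\|f\|^2.
\]
The two bounds then follow from the Cauchy--Schwarz inequality and from Plancherel's theorem. If $f$ is supported in $\{\A_h>8\}$, then $\|R(\tau)f\|_{H_h^4}\lesssim\|f\|$, and the trace inequality gives $|R(\tau)f|_h^2\lesssim h^{-1}\|f\|^2$. This proves the claim.

For \eqref{adm1}, take $h=k^{-1/2}$ and write $w=R(1)(\A_h-1-\ii h)w$. For \eqref{adm2}, take $h=L^{-1/2}$ and note that $r=h^4R(h^4k^2)f$. The term $k^2\|r\|^2$ is covered by the case $\omega=\overline\Omega$.
\end{proof}

The last $n$ components of $\Pi$ have the form $X_j\cdot\xi$, where the $X_j$ are vector fields tangent to $\partial\Omega$. For a polynomial $F$ on $\R^{2n}$, put
\[
A_F=F(x,-\ii hX_1,\dots,-\ii hX_n),
\]
with the factors in any fixed order. The next theorem says that high frequency energy is carried by rays.

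\begin{theorem}\label{prop}
Let $h\to0$ along a sequence. Let $\|f_h\|=1$, with $f_h$ spectrally supported in $\{|\A_h-1|\le\epsilon_h\}$, where $\epsilon_h\to0$. Put $u_h=U_h(t)f_h$ and fix $T>0$. Along a subsequence there is a probability measure $\mathbb P$ on $C([0,T];\R^{2n})$, concentrated on rays, with the following properties.
\begin{itemize}
\item[(i)] For every polynomial $F$ and every $t\in[0,T]$,
\[
\langle A_Fu_h(t),u_h(t)\rangle\to\int F(Z(t))\dd\mathbb P.
\]
\item[(ii)] If $|u_h|_h\to0$ in $L^2_{\rm loc}(\R)$, then almost every ray contains no observed point.
\item[(iii)] If almost every ray avoids a fixed neighborhood of $\overline\omega\cup\overline\Gamma$, then $|u_h|_h\to0$ in $L^2_{\rm loc}(0,T)$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: the interior measure.}
The zero extensions of $\rho^{1/2}u_h(t)$ have norm one, have fixed support, and are bounded in $H_h^2(\R^n)$. Along a subsequence they have a semiclassical measure ${\rm d}\mu={\rm d}\mu_t\dd t$, where the $\mu_t$ are probability measures on $\overline\Omega\times\R^n$; see \cite{GL,Zw}.

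Work in a boundary chart, with $v=\chi J^{1/2}u_h$ and dual variables $(\eta,\zeta)$. A \emph{test symbol} is a finite sum $a=\sum a_j(t,x,\eta)\zeta^j$. Here the $a_j$ are smooth, are supported over a compact subset of the interior of $\{\chi=1\}$, and have all derivatives bounded by a fixed power of $\langle\eta\rangle$. Let $A=\sum a_j(t,x,-\ii h\partial_y)D^j$. We claim that
\begin{equation}\label{limit}
\operatorname{supp}\mu\subset\R\times\Sigma,\qquad\langle Av,v\rangle\to\int a\dd\mu.
\end{equation}

Denote extension by zero by an underline. The difference $A\underline v-\underline{Av}$ is a sum of terms $hD^j(g\otimes\delta_{x_n=0})$, where $g$ is bounded in $L^2$ by Lemma \ref{trace}. Applying $\psi(-\ii h\partial_x)$, with $\psi\in C_c^\infty$ real, makes these terms $O(h^{1/2})$ in $L^2$. Hence
\[
\langle\underline{Av},\psi(-\ii h\partial_x)\underline v\rangle\to\int a\psi\dd\mu.
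\]
If $a$ is a cutoff times $(p-1)^2$, then $Av\to0$. This proves the assertion on the support. Since $\underline v$ is bounded in $H_h^1$, we may let $\psi$ increase to $1$, and \eqref{limit} follows. Interior charts are treated in the same way, without boundary terms.

\emph{Step 2: the residue formula.}
On $x_n=0$ write $p-1=\sum_{l=0}^4c_l(y,\eta)\zeta^l$, and define
\[
\kappa_j(y,\eta)=\frac1{2\pi\ii}\oint\frac{\zeta^j}{p-1}\dd\zeta,
\]
where the contour encloses all four roots. Then
\[
\kappa_0=\kappa_1=\kappa_2=0,\qquad \kappa_3=\frac1{c_4},\qquad \kappa_4=-\frac{c_3}{c_4^2},\qquad \sum_lc_l\kappa_{j+l}=0.
\]
In particular, the $\kappa_j$ are polynomials in $\eta$ with smooth coefficients. Lemma \ref{trace}, applied to $(\A_h-1)f_h$, shows that all traces of $(\A_h-1)u_h$ tend to zero. Hence the $v_j$ obey the same recursion as the $\kappa_j$, up to $o(1)$. Checking $j\le3$ directly and using induction, we obtain
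\begin{equation}\label{traces}
v_j=\kappa_{j+1}(y,-\ii h\partial_y)\alpha+\kappa_j(y,-\ii h\partial_y)\beta+o(1).
\end{equation}
This holds locally where $\chi=1$, and remains true after applying any number of derivatives $h\partial_y$.

Along a further subsequence, $(\alpha,\beta)$ has a matrix semiclassical measure $M\dd\lambda$ in $(t,y,\eta)$. Here $M$ is a nonnegative Hermitian matrix of trace one, and $\lambda$ is a positive measure. Polynomially growing symbols may be tested against it, since $\alpha$ and $\beta$ are bounded in every $H_h^m$. Put
\[
N(\zeta)=M_{11}\zeta^2+2\Re M_{12}\,\zeta+M_{22}.
\]
This polynomial is nonnegative for real $\zeta$.

For a test symbol, the last two terms in \eqref{green} are $O(h^\infty)$, because $Pv=0$ near its support. Passing to the limit by \eqref{limit} and \eqref{traces}, we get
\begin{equation}\label{residue}
\int(\partial_t+H_p)a\dd\mu=-\int\Big(\frac1{2\pi\ii}\oint\frac{a\,N}{p-1}\dd\zeta\Big)\dd\lambda.
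\end{equation}
Since $H_pd=\partial_\zeta p$, the choice $a=\theta H_pd$, with $\theta$ a test symbol, gives
\begin{equation}\label{roots}
\int(\partial_t+H_p)(\theta H_pd)\dd\mu=-\int\sum_{j=1}^4\theta(\zeta_j)N(\zeta_j)\dd\lambda.
\end{equation}
Here the $\zeta_j$ are the roots of $p-1$, repeated according to multiplicity.

\emph{Step 3: nonreal roots do not contribute.}
Let $\zeta_*$ be a nonreal root at $(y_*,\eta_*)$. Choose a small closed disc $\mathcal D$ about it which misses the real axis and the other roots. Let $\mathcal K$ be the union of small discs about the other roots and a real interval containing the $\zeta$-range of $\Sigma$. We can arrange that $\mathcal K$ is disjoint from $\mathcal D$ and that $\mathcal D\cup\mathcal K$ has connected complement. For $(y,\eta)$ near $(y_*,\eta_*)$, all roots lie in $\mathcal D\cup\mathcal K$.

Fix $m\in\{0,1,2,3\}$. Runge's theorem gives polynomials $g_l$ converging uniformly to $\zeta^m$ near $\mathcal D$ and to zero near $\mathcal K$. Insert $\theta=\psi(t,x,\eta)g_l(\zeta)$ in \eqref{roots}, with $\psi$ supported near the chosen point. The left side tends to zero. Since $\psi$ is arbitrary,
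\[
\sum_{\zeta_j\in\mathcal D}\zeta_j^mN(\zeta_j)=0\qquad\lambda\text{-a.e. near that point}.
\]
By the Vandermonde determinant, $N$ vanishes at each root in $\mathcal D$. A countable covering now shows that, $\lambda$-almost everywhere, $N$ vanishes at every nonreal root.

Only real roots remain in \eqref{roots}, so both sides are continuous for the $C^1$ norm of $\theta$ near $\R\times\Sigma$. Polynomial approximation in $\zeta$ extends the identity to all smooth $\theta$ compactly supported over the chart. Therefore
\begin{equation}\label{sign}
\int(\partial_t+H_p)(\theta H_pd)\dd\mu\le0\qquad\text{if }\theta\ge0\text{ on }\R\times\Sigma.
\end{equation}

\emph{Step 4: the mass on the edge.}
Let $\psi\ge0$ be smooth and compactly supported over the chart. Let $0\le\vartheta\in C_c^\infty(\R)$ equal $1$ near zero. In \eqref{sign} take
\[
\theta=\psi\,d\,\vartheta(d/\varepsilon)\qquad\text{and}\qquad
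\theta=\psi\,\vartheta(d/\varepsilon^2)\,\vartheta(H_pd/\varepsilon).
\]
In both cases the integrand is bounded uniformly in $\varepsilon$. Dominated convergence as $\varepsilon\to0$ gives, respectively,
\[
\int_{\{d=0\}}\psi\,(H_pd)^2\dd\mu\le0,\qquad
\int_{\{d=H_pd=0\}}\psi\,H_p^2d\dd\mu\le0.
\]
Since $\psi$ is arbitrary, $\mu$ is concentrated on $\R\times\Sigma_0$.

\emph{Step 5: construction of the rays.}
The operator $A_F$ preserves smooth functions which satisfy the clamped conditions. Hence
\begin{equation}\label{heis}
\frac{\rm d}{{\rm d}t}\langle A_Fu_h,u_h\rangle=\frac\ii h\langle[\A_h,A_F]u_h,u_h\rangle=O(1).
\end{equation}
Put $m_t=\Pi_*\mu_t$, and let $\mathbf b(t,Z)$ be the conditional expectation of $H_p\Pi$ with respect to $\mu$, given $(t,\Pi)=(t,Z)$. This vector field is bounded. By Step 4 it belongs, almost everywhere for ${\rm d}m_t\dd t$, to the convex hull in \eqref{ray}. By \eqref{limit}, \eqref{heis} and the density of polynomials in $C^1$ on compact sets,
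\[
\partial_tm_t+\operatorname{div}(\mathbf b\,m_t)=0\quad\text{in }\R\times\R^{2n}.
\]

We use the superposition principle \cite[Lemma 8.1.2 and Theorem 8.2.1]{AGS}. It states that a family of probability measures solving this equation, with $\mathbf b$ bounded and Borel, has a weakly continuous representative. This representative is the law at time $t$ of a probability measure $\mathbb P$ on absolutely continuous solutions of $Z'=\mathbf b(t,Z)$.

By Fubini's theorem, $\mathbb P$-almost every curve satisfies \eqref{ray}. Let $\mathcal Z$ be the image of $\operatorname{supp}\mu$ under $(t,\varrho)\mapsto(t,\Pi(\varrho))$. This set is closed, so almost every curve has its whole graph in $\mathcal Z$. Such a curve is a ray. Property (i) follows from \eqref{limit} and the equicontinuity given by \eqref{heis}.

\emph{Step 6: observation.}
Under the hypothesis of (ii), $\mu=0$ over $\omega$ and $\lambda=0$ over $\Gamma$. Formula \eqref{residue} and polynomial approximation show that $(\partial_t+H_p)\mu=0$ in a full neighborhood of each point over $\Gamma$. The support of $\mu$ is invariant under the flow there, and it lies over $\overline\Omega$. Hence it contains no nondiffractive point over $\Gamma$. Thus $\mathcal Z$ contains no observed point, which proves (ii).

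Under the hypothesis of (iii), $\mu$ vanishes near $\overline\omega\cup\overline\Gamma$ for $0<t<T$. This controls the term over $\omega$. In \eqref{residue} take $a=\psi(t,x)\zeta$, with $\psi$ supported in that region. We obtain $M_{11}\lambda=0$, and hence $M_{12}\lambda=0$. The choice $a=\psi\zeta^3$ then gives $M_{22}\lambda=0$. So $\lambda=0$ near $\overline\Gamma$, and the traces tend to zero there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obs}]
Assume (GC), and suppose that \eqref{packet} fails for all $\delta$ and $k_0$. Then there are $h\to0$, $\delta_h\to0$ and unit vectors $f_h\in\mathcal H(h^{-2},\delta_h)$ with $|f_h|_h\to0$. The difference $U_h(t)f_h-e^{-\ii t/h}f_h$ lies in the same subspace and has norm at most $\delta_h|t|$. By \eqref{adm1}, $|U_h(t)f_h|_h\to0$ locally uniformly in $t$. Theorem \ref{prop}(ii) now gives a ray on $[0,T]$ without observed points, contrary to (GC).

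Conversely, assume \eqref{packet}. Let $\varrho_0=(x_0,\xi_0)\in\Sigma$ with $x_0\in\Omega$. Let $g_h$ be the function
\[
e^{\ii x\cdot\xi_0/h-|x-x_0|^2/2h},
\]
cut off inside $\Omega$ and normalized. Then $\|(\A_h-1)g_h\|=O(h^{1/2})$. The normalized projection $f_h$ of $g_h$ onto $\{|\A_h-1|\le h^{1/4}\}$ therefore satisfies $f_h-g_h\to0$ in $L^2$, and by interpolation in every $H_h^m$. By Theorem \ref{prop}(i), the rays associated with $f_h$ start at $\Pi(\varrho_0)$.

Fix $0\ne\chi\in C_c^\infty(0,1)$ and set
\[
w(\tau)=\int e^{\ii t\tau/h}\chi(t/T)U_h(t)f_h\dd t.
\]
For small $h$ and all real $\tau$,
\[
\|w(\tau)\|\lesssim|w(\tau)|_h+h^{-1}\|(\A_h-\tau)w(\tau)\|.
\]
Indeed, this follows from \eqref{resolvent} if $1/2\le\tau\le2$, and from the spectral support of $f_h$ otherwise. Plancherel's theorem gives
\[
T\lesssim\int|\chi(t/T)|^2\,|U_h(t)f_h|_h^2\dd t+T^{-1}.
\]
For a large $T$ independent of $\varrho_0$, the integral cannot tend to zero. By Theorem \ref{prop}(iii), the rays from $\Pi(\varrho_0)$ enter every neighborhood of $\overline\omega\cup\overline\Gamma$. This is (GC$'$).
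\end{proof}

\begin{remark}
For an isotropic plate, the term containing $\partial_\nu^3u$ can be omitted in \eqref{packet} and \eqref{U}. Indeed, if $v_2\to0$ over $\Gamma$, then $M_{11}=M_{12}=0$ and $N=1$ there. Since $p-1$ always has a nonreal root, Step 3 forces $\lambda=0$. Thus, at high frequencies, the bending moment is the only boundary measurement needed.
\end{remark}

\section{A decay estimate}\label{appB}

In this appendix $\Gamma=\emptyset$, and the damping $0\le\sigma\le S$ is allowed to vanish. Consider
\begin{equation}\label{wave}
\partial_t^2U+\A U+\sigma\partial_tU=0,\qquad (U,\partial_tU)|_{t=0}\in H_0^2(\Omega)\times L^2(\Omega),
\end{equation}
with energy $\mathcal E(t)=\|\partial_tU\|^2+\|\A^{1/2}U\|^2$.

\begin{theorem}
Assume {\rm(GC)} and {\rm(UC)}. For every $T>0$ there is $C$ such that all solutions of \eqref{wave} satisfy
\begin{equation}\label{timeobs}
\mathcal E(0)\le C\int_0^T\|\partial_tU\|_{L^2(\omega)}^2\dd t.
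\end{equation}
If $\sigma$ has a positive lower bound on $\omega$, then $\mathcal E(t)\le Ce^{-ct}\mathcal E(0)$ for some $c>0$.
\end{theorem}

\begin{proof}
We have $\mathcal E'=-2\langle\sigma\partial_tU,\partial_tU\rangle$, so $e^{-2St}\mathcal E(0)\le\mathcal E(t)\le\mathcal E(0)$. Let $W=\chi U$ with $0\ne\chi\in C_c^\infty(0,T)$, and let $F=\partial_t^2W+\A W$. In the next two displays, norms and inner products are taken over time and space. We have $\|F\|^2\le C\mathcal E(0)$. Apply \eqref{resolvent} to the Fourier transform of $W$ for $|k|\ge L\ge k_0$. This gives
\[
\|\partial_tW\|^2\le C\|\partial_tW\|^2_{L^2(\R\times\omega)}+CL^{-1}\mathcal E(0)+L^2\|W\|^2.
\]
Integration by parts also gives
\[
\|\A^{1/2}W\|^2=\|\partial_tW\|^2+\Re\langle F,W\rangle.
\]
Taking $L$ large, we obtain \eqref{timeobs} with the additional compact term $C\int_0^T\|U\|^2\dd t$.

It remains to show that the space $\mathcal N_T$ of initial data for which $\partial_tU=0$ on $(0,T)\times\omega$ is trivial. By the estimate just proved, these spaces are finite dimensional, and they decrease with $T$. Hence $\mathcal N_{T'}$ is constant for $T'$ in some subinterval of $(T/2,T)$. This common space is invariant under the evolution. If it were nontrivial, it would contain the initial data of a solution $e^{zt}w$ with $w\ne0$. Since $\A$ is positive, $z\ne0$. Then $w=0$ on $\omega$, contrary to (UC). This proves \eqref{timeobs}.

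Under the last hypothesis, \eqref{timeobs} and the energy identity give $\mathcal E(0)\le C(\mathcal E(0)-\mathcal E(T))$. Iteration yields exponential decay.
\end{proof}

\end{appendix}

\begin{thebibliography}{99}

\bibitem{AGS} L. Ambrosio, N. Gigli, and G. Savar\'e, Gradient Flows in Metric Spaces and in the Space of Probability Measures, 2nd ed., Birkh\"auser, 2008.

\bibitem{BLT} G. Bao, J. Lin, and F. Triki, A multi-frequency inverse source problem, J. Differential Equations, 249 (2010), 3443--3465.

\bibitem{BLR} C. Bardos, G. Lebeau, and J. Rauch, Sharp sufficient conditions for the observation, control, and stabilization of waves from the boundary, SIAM J. Control Optim., 30 (1992), 1024--1065.

\bibitem{BG} M. Bi and Y. Gao, Lipschitz stability for an inverse problem of biharmonic wave equations with damping, arXiv:2601.00648.

\bibitem{BDL} N. Burq, B. Dehman, and J. Le Rousseau, Measure and continuous vector field at a boundary, I and II, preprints, 2024.

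\bibitem{BuG} N. Burq and P. G\'erard, Condition n\'ecessaire et suffisante pour la contr\^olabilit\'e exacte des ondes, C. R. Acad. Sci. Paris S\'er. I, 325 (1997), 749--752.

\bibitem{BL} N. Burq and G. Lebeau, Mesures de d\'efaut de compacit\'e, application au syst\`eme de Lam\'e, Ann. Sci. \'Ecole Norm. Sup., 34 (2001), 817--870.

\bibitem{BZ} N. Burq and M. Zworski, Geometric control in the presence of a black box, J. Amer. Math. Soc., 17 (2004), 443--471.

\bibitem{CIL} J. Cheng, V. Isakov, and S. Lu, Increasing stability in the inverse source problem with many frequencies, J. Differential Equations, 260 (2016), 4786--4804.

\bibitem{GL} P. G\'erard and \'E. Leichtnam, Ergodic properties of eigenfunctions for the Dirichlet problem, Duke Math. J., 71 (1993), 559--607.

\bibitem{Ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators III, Springer, 1985.

\bibitem{IL} V. Isakov and S. Lu, Increasing stability in the inverse source problem with attenuation and many frequencies, SIAM J. Appl. Math., 78 (2018), 1--18.

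\bibitem{Le} G. Lebeau, Contr\^ole de l'\'equation de Schr\"odinger, J. Math. Pures Appl., 71 (1992), 267--291.

\bibitem{LRR} J. Le Rousseau and L. Robbiano, Spectral inequality and resolvent estimate for the bi-Laplace operator, J. Eur. Math. Soc., 22 (2020), 1003--1094.

\bibitem{LYZ1} P. Li, X. Yao, and Y. Zhao, Stability for an inverse source problem of the biharmonic operator, arXiv:2102.04631.

\bibitem{LYZ} P. Li, X. Yao, and Y. Zhao, Stability for an inverse source problem of the damped biharmonic plate equation, Inverse Problems, 37 (2021), 085003.

\bibitem{LZZ} P. Li, J. Zhai, and Y. Zhao, Stability for the acoustic inverse source problem in inhomogeneous media, SIAM J. Appl. Math., 80 (2020), 2547--2559.

\bibitem{Lions} J.-L. Lions, Exact controllability, stabilization and perturbations for distributed systems, SIAM Rev., 30 (1988), 1--68.

\bibitem{MS} R. Melrose and J. Sj\"ostrand, Singularities of boundary value problems, I and II, Comm. Pure Appl. Math., 31 (1978), 593--617, and 35 (1982), 129--168.

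\bibitem{Mi} L. Miller, Escape function conditions for the observation, control, and stabilization of the wave equation, SIAM J. Control Optim., 41 (2002), 1554--1566.

\bibitem{MRV} A. Morassi, E. Rosset, and S. Vessella, Sharp three sphere inequality for perturbations of a product of two second order elliptic operators and stability for the Cauchy problem for the anisotropic plate equation, J. Funct. Anal., 261 (2011), 1494--1541.

\bibitem{QXZZ} D. Qiu, X. Xu, R. Zhao, and Y. Zhao, Stability for a multi-frequency inverse source problem in diffusion-based tomography, arXiv:2611.22501.

\bibitem{RTTT} K. Ramdani, T. Takahashi, G. Tenenbaum, and M. Tucsnak, A spectral approach for the exact observability of infinite-dimensional systems with skew-adjoint generator, J. Funct. Anal., 226 (2005), 193--229.

\bibitem{SV} Yu. Safarov and D. Vassiliev, The Asymptotic Distribution of Eigenvalues of Partial Differential Operators, Amer. Math. Soc., 1997.

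\bibitem{Yao} P.-F. Yao, Observability inequalities for the Euler--Bernoulli plate with variable coefficients, Contemp. Math., 268 (2000), 383--406.

\bibitem{Zw} M. Zworski, Semiclassical Analysis, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
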